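\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hK}{\widehat{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[The non-polynomial bispectral problem]
{Darboux transformations and the non-polynomial bispectral problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

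\subjclass[2020]{37K10, 37K35, 34M35}
\keywords{Bispectral problem, solitons, rational Grassmannian}

\begin{abstract}
We classify the ordinary differential operators, of any order and rank, whose
eigenfunctions satisfy a finite functional equation in the spectral parameter
with a non-polynomial eigenvalue. They are Darboux transforms of constant
coefficient operators, or of polynomials in a P\"oschl-Teller or Morse
operator. In rank one, bispectrality characterizes the Segal-Wilson rational
Grassmannian.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 1
\section{Introduction}
The bispectral problem of Duistermaat and Gr\"unbaum \cite{DG} asks which
differential operators
\begin{equation}\label{1.1}
L=\partial^N+u_2(x)\partial^{N-2}+\dots+u_N(x),\qquad
\partial=\frac{d}{dx},\quad N\geq2,
\end{equation}
have eigenfunctions $\psi(x,z)$ that also solve a differential equation in
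the spectral parameter $z$. Any operator of order $N$ takes the form
\eqref{1.1} after a change of variable and a conjugation by a function.
Wilson \cite{W1} proved that in rank one, that is when $L$ commutes with an
operator of order prime to $N$, the solutions are given by the adelic
Grassmannian $Gr^{ad}$. More solutions appear once translations in $z$ are
allowed. Extending work of Reach \cite{R1} on KdV solitons, Kasman \cite{K}
showed that the wave function of every point of the rational Grassmannian
$Gr^{rat}\supset Gr^{ad}$ satisfies an equation
\begin{equation}\label{1.2}
\sum_{j,k}a_{jk}(z)\,(\partial_z^k\psi)(x,z+\gamma_j)=\theta(x)\psi(x,z),
\end{equation}
with a finite sum, $\gamma_j\in\C$ and rational $a_{jk}$. Haine \cite{Ha} and
Haine, Horozov and Iliev \cite{HHI} singled out a trigonometric Grassmannian
$Gr^{trig}\subset Gr^{rat}$ on which \eqref{1.2} is a pure difference
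equation, and parametrized it by Calogero-Moser matrices, as Wilson
\cite{W2} had done for $Gr^{ad}$; see also \cite{HI,NC}. Solutions of rank
two arise from Jacobi functions and their Darboux transforms \cite{GY}.

These results construct solutions of \eqref{1.2}. The purpose of this paper is
to find all solutions for which $\theta$ is not a polynomial. We do so without
presupposing the shape of the equation in $z$: the translations may be replaced
by arbitrary maps $z\mapsto\varphi_j(z)$, the coefficients may be arbitrary,
and the equation is only required for infinitely many eigenvalues. Nothing is
assumed about the order, the rank or the singularities of $L$. We prove
(Theorem~\ref{main}) that such an equation exists if and only if, after an
affine change of $x$,
\begin{equation}\label{1.3}
LP=Pf(H)
\end{equation}
for a polynomial $f$ and a monic differential operator $P$, where either
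$H=\partial$, or
\begin{equation}\label{1.4}
H=\partial^2-\frac{a+b\cosh x}{\sinh^2x},\qquad\text{or}\qquad
H=\partial^2-ae^{-2x}-be^{-x},\quad a\neq0.
\end{equation}
For the P\"oschl-Teller and Morse operators \eqref{1.4}, $P$ must have
rational coefficients in the variable $y=\cosh x$ or $y=e^x$, respectively.
The case $H=\partial$ gives exactly the operators of $Gr^{rat}$. In
particular the rank is at most two, whereas for polynomial $\theta$ every rank
occurs \cite{BHY2}. In rank one we also cover polynomial $\theta$, and obtain
the converse of Kasman's theorem: the solitons and their degenerations are the
only rank one operators that are bispectral in this wide sense
(Corollary~\ref{rankone}).

The proof has three ingredients. The first is a two-sided form of the
ad-conditions of \cite{DG,R2}. By passing to leading terms, in the manner of
Dixmier \cite{Di}, it shows that the coefficients of $L$ are rational
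functions on a commutative algebraic group, and it controls their growth. The
second is a count of the orders of formal generalized eigenfunctions, which
determines the structure of $L$ at its singular points. The third is the fact
that the powers of $L$ then have poles of bounded order, so that $P$ can be
found as an eigenvector in a finitely generated module. A device of this last
kind is used in \cite{CFV} to construct Baker-Akhiezer functions. The converse
implication is an application of the bispectral Darboux transformations of
Bakalov, Horozov and Yakimov \cite{BHY1}.

We do not treat polynomial $\theta$ in higher rank. That case contains the
original problem of \cite{DG}, for which we refer to \cite{Ho,HM}. Related
classifications are known when the eigenfunctions are polynomials: for
exceptional second order operators \cite{GGM}, and, by recent work of Castillo
and Shapiro \cite{CS} and Castillo \cite{C}, for operators of any order when
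the recurrence expresses multiplication by the variable. Two-sided
ad-conditions are also used in \cite{C}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 2
\section{Bispectral pairs}
Throughout, $L$ has the form \eqref{1.1}, with coefficients holomorphic in a
disc $\Omega$. Functions are identified with their meromorphic continuations.
An exponential polynomial is a finite sum $\sum p_\mu(x)e^{\mu x}$ with
$p_\mu\in\C[x]$.

\begin{definition}\label{def}
Let $\theta$ be a nonconstant holomorphic function in $\Omega$. The pair
$(L,\theta)$ is bispectral if there is an integer $n$ with the following
property. For infinitely many $\lambda\in\C$, the equation $L\psi=\lambda\psi$
has a nonzero solution such that $\theta\psi$ is annihilated by a nonzero
polynomial in $L$ of degree at most $n$.
\end{definition}

If $L\psi(x,z)=\lambda(z)\psi(x,z)$, then $(L-\lambda(w))^{k+1}$ annihilates
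$(\partial_z^k\psi)(x,w)$. Hence the definition covers \eqref{1.2}, with any
maps $\varphi_j(z)$ in place of $z+\gamma_j$. It also covers recurrence
relations of bounded length for a sequence of eigenfunctions with infinitely
many eigenvalues.

For a polynomial $F=\sum c_{ij}\lambda^i\mu^j$ and a differential operator $X$,
put $F_L(X)=\sum c_{ij}L^iXL^j$. We call $X$ \emph{$L$-finite} if $F_L(X)=0$
for some $F\neq0$. A vector in a module over differential operators is called
$L$-finite if a nonzero polynomial in $L$ annihilates it.

\begin{proposition}\label{finite}
i) The pair $(L,\theta)$ is bispectral if and only if $\theta$ is $L$-finite.

ii) The $L$-finite operators form an algebra, which contains the centralizer
of $L$ and maps $L$-finite vectors to $L$-finite vectors.
\end{proposition}

\begin{proof}
i) If $F_L(\theta)=0$ and $L\psi=\lambda\psi$, then $F(L,\lambda)\theta\psi=0$,
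which gives one implication. For the other, let $\psi_{\lambda,c}$ be the
solution with initial data $c\in\C^N$ at the centre of $\Omega$. Its Taylor
coefficients are polynomial in $\lambda$ and linear in $c$. Therefore the
condition $\sum_{j=0}^nb_jL^j\theta\psi_{\lambda,c}=0$ defines a Zariski closed
set of points $(\lambda,[c],[b])\in\C\times\mathbb{P}^{N-1}\times\mathbb{P}^n$.
Its projection to $\C$ is infinite, so it contains an irreducible curve on
which $\lambda$ is not constant. On this curve, normalize one $b_j$ to be $1$.
The $b_j$ are then algebraic over $\C(\lambda)$, so that $\sum b_jw^j$ divides
a nonzero $F(w,\lambda)\in\C[w,\lambda]$. The operator $F_L(\theta)$
annihilates eigenfunctions with infinitely many eigenvalues, hence it is zero.

ii) Sums and the centralizer present no difficulty. Let $F_L(X)=G_L(Y)=0$ with
$X,Y\neq0$. Differential operators form a domain, so we may remove from $F$
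and $G$ all factors depending on one variable only. The linear map
$\lambda^iw^j\mu^k\mapsto L^iXL^jYL^k$ vanishes on the ideal generated by
$F(\lambda,w)$ and $G(w,\mu)$. This ideal contains their resultant with
respect to $w$, which is not zero. Thus $XY$ is $L$-finite. Similarly, if
$g(L)v=0$, the resultant of $F(\lambda,w)$ and $g(w)$ is a nonzero polynomial
whose value at $L$ annihilates $Xv$.
\end{proof}

Let $K$ be a differential field of meromorphic functions containing the $u_k$.
By a \emph{degree} on $K$ we mean a function $\deg$, the negative of a real
valuation trivial on $\C$, with $\deg a'\leq\deg a$, together with a
multiplicative map $a\mapsto a^\sharp$ from $K^*$ to nonzero meromorphic
functions. We require that, for each $w\in\R$, the map
\begin{equation*}
\tp_w(a)=a^\sharp\ \text{ if }\deg a=w,\qquad \tp_w(a)=0\ \text{ if }\deg a<w,
\end{equation*}
is $\C$-linear on $\{\deg a\leq w\}$ and commutes with $\partial$.

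Given $s>0$, the operator $\sum a_j\partial^j$ has weight
$w=\max(\deg a_j+js)$ and symbol $\sum\tp_{w-js}(a_j)\xi^j$. In a product,
weights add and symbols multiply. The commutator of operators of weights
$w_1,w_2$ has weight at most $w_1+w_2-s$, and its part of that weight is the
Poisson bracket $\{p,q\}=p_\xi q_x-p_xq_\xi$ of their symbols.

\begin{lemma}\label{symbol}
Suppose that $\deg u_k\leq ks$ for all $k$, and let $\cL(x,\xi)$ be the symbol
of $L$. For every nonzero $L$-finite $\theta\in K$ there is a relation
\begin{equation}\label{2.1}
\sum_{i(N-1)+jN=l}d_{ij}\,\cL^j\,\{\cL,\cdot\}^i\,\theta^\sharp=0,
\end{equation}
with constants $d_{ij}$ not all zero. Consequently $\theta^\sharp(x(t))$ is an
exponential polynomial in $t$ along every solution of $\dot x=\cL_\xi$,
$\dot\xi=-\cL_x$ on which $\cL\neq0$.
\end{lemma}

\begin{proof}
Rewrite $F_L(\theta)=0$ as $\sum d_{ij}(\ad_L^i\theta)L^j=0$. Let $l$ be the
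maximum of $i(N-1)+jN$ over $d_{ij}\neq0$, and take the part of weight
$\deg\theta+ls$. Along a solution, $\cL$ is a nonzero constant and
$\{\cL,\cdot\}=d/dt$. Different terms of \eqref{2.1} have different $i$, so
\eqref{2.1} becomes a nontrivial linear differential equation with constant
coefficients.
\end{proof}

The choice $\deg=0$, $a^\sharp=a$, $s=1$ gives $\cL=\xi^N$. Hence \emph{every
$L$-finite function is an exponential polynomial.}

From now until the end of Section 5, $A$ is a finitely generated unital algebra
of $L$-finite operators which contains $L$ and a nonconstant function $\theta$.
We denote by $A_0$ the ring of functions in $A$, by $K_0$ its field of
fractions, and we put
\begin{equation*}
K=K_0(\theta'),\qquad \delta=\frac{1}{\theta'}\,\partial.
\end{equation*}

\begin{proposition}\label{field}
i) $K_0$ is stable under $\delta$, and $K_0A=K_0[\delta]$.

ii) $K$ is the field of fractions of a ring $E=\C[e^{\mu x}:\mu\in\Gamma]$ or
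$E=\C[x][e^{\mu x}:\mu\in\Gamma]$, where $\Gamma$ is a finitely generated
subgroup of $\C$. Moreover $A_0\subset E$ and $A\subset K[\partial]$.

iii) The extension $K/K_0$ is cyclic. Its degree $d$ divides the order of every
monic operator in $A$, and a generator $\sigma$ of its Galois group acts by
\begin{equation}\label{2.2}
\sigma(e^{\mu x})=c_\mu e^{\omega\mu x},\qquad
\sigma(x)=\omega x+c\quad(\text{if }x\in E),
\end{equation}
with $\omega$ a primitive $d$-th root of unity.
\end{proposition}

\begin{proof}
i) If $X$ has order $n$ and leading coefficient $a$, then $n$ applications of
$X\mapsto[X,\theta]$ give $n!\,a\theta'^n$. Thus $\theta'^n\in A_0$ whenever
$A$ contains a monic operator of order $n$. Applying this map $N-1$ times to
$L$, we find that $A$ contains
\begin{equation*}
Y=\theta'^{N-1}\partial+\tfrac{N-1}{2}\,\theta'^{N-2}\theta''
=\theta'^N\delta+\tfrac{N-1}{2N}\,\delta(\theta'^N).
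\end{equation*}
For $a\in A_0$ we have $[Y,a]=\theta'^N\delta(a)\in A_0$. So
$\delta(K_0)\subset K_0$ and $\delta\in K_0A$. Since $\ad_a$ is locally
nilpotent for $a\in A_0$, the space $K_0A$ is a ring, and its elements of
order zero form $K_0$. If $X=c\delta^n+\dots$ belongs to $K_0A$, then $n$
commutators with $\theta$ give $n!\,c$, so $c\in K_0$. Induction on $n$ proves
i).

ii) As $\theta'^N\in K_0$, the field $K$ is stable under $\delta$, hence under
$\partial$, and $A\subset K[\partial]$. It is generated by the ring $E$ of
exponential polynomials that it contains. Apply constant coefficient operators
to $\sum p_\mu e^{\mu x}\in E$. This shows that $e^{\mu x}\in E$ if
$p_\mu\neq0$, and $x\in E$ if some $p_\mu$ is not constant. Hence $E$ has the
stated form, with $\Gamma=\{\mu:e^{\mu x}\in K\}$. The coefficients of the
generators of $A$ involve finitely many exponents, and the group they generate
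contains $\Gamma$.

iii) By Kummer theory $K/K_0$ is cyclic, and $d$ is the least positive integer
with $\theta'^d\in K_0$. Write $\sigma(\theta')=\omega^{-1}\theta'$. Since
$\sigma$ commutes with $\delta$, we get $(\sigma a)'=\omega\,\sigma(a')$, which
gives \eqref{2.2}.
\end{proof}

Thus $E$ is the coordinate ring of a group $G=(\C^*)^r$ or
$G=\C\times(\C^*)^r$. It has unique factorization. We put $m=\dim G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 3
\section{The singular points}
Let $D=t\,d/dt$, and let $\cU$ be the space spanned by the formal expressions
$t^\alpha(\log t)^jg$, with $\alpha\in\C$, $j\geq0$ and $g\in\C((t))$. The
order $\ord v$ of $v\in\cU$ is the least real part of an exponent occurring in
$v$. The terms where it is attained form the leading part of $v$. If $q$ is a
linear combination of negative rational powers of $t$, we give $e^qv$ the same
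order and leading part as $v$.

We recall the classical theory of formal solutions, see \cite[Chapter 3]{PS}.
For an operator $L\in\C((t))[D]$ of order $N$, write
\begin{equation*}
e^{-q}Le^q=t^{-h_q}\big(p_q(D)+\text{terms with positive powers of }t\big),
\qquad p_q\neq0.
\end{equation*}
The solutions of $Lv=0$ in $e^q\cU$ form a space of dimension $n_q=\deg p_q$,
and $\sum_qn_q=N$. The $q$ with $n_q>0$ are the exponential parts of $L$.

Suppose that $K$ is embedded in $\C((t))$, with $\partial$ acting as $d/dt$ or
as $D$, and that the closure of $K_0$ is $\hK=\C((t^\nu))$. We shall say that
$L$ is \emph{tame} on an $L$-stable space $\cS\subset e^q\cU$ if there is $R$
such that
\begin{equation*}
v\in\cS,\quad \ord v\geq R\quad\Longrightarrow\quad
\ord L^nv\geq-R\quad\text{for all }n\geq0.
\end{equation*}

\begin{lemma}\label{count}
Let $q$ be an exponential part of $L$ with $h_q>0$. Let $\cV_q$ be the space of
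$L$-finite vectors in $e^q\cU$, and $\cS_q=\hK\cV_q$. Then

i) $A_0\subset\C[[t]]$;

ii) $\cS_q$ is stable under $D$ and $L$, and $\dim_{\hK}\cS_q=\nu n_q/h_q$;

iii) $L$ is tame on $\cS_q$;

iv) the leading part of any $v\in\cS_q$ of large enough order is annihilated
by $\prod_{j=0}^Jp_q(D-jh_q)$ for some $J$.
\end{lemma}

\begin{proof}
We drop the index $q$. Since $h>0$, for every monic $g$ of degree $k$ the
operator $e^{-q}g(L)e^q$ begins with $t^{-kh}\prod_{j<k}p(D-jh)$. The product
annihilates the leading part of each element of $\ker g(L)$. So, if $s_i$ are
the roots of $p$, the exponents in leading parts of elements of $\cV$ are among
the $s_i+jh$, $j\geq0$, counted with multiplicity. On the other hand,
$\ker L^k$ has dimension $kn$, and its nonzero elements have order at most
$\max\operatorname{Re}s_i+(k-1)h$. Hence the orders in $\cV$ are bounded
below, and
\begin{equation}\label{3.1}
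\dim\ \cV/\{v\in\cV:\ord v>R\}=nR/h+O(1),\qquad R\to\infty.
\end{equation}

By Proposition~\ref{finite}, $\cV$ is an $A$-module, and i) follows. The orders
of the elements of $A_0$ form a semigroup that generates $\nu\Z$. Therefore the
closure of $A_0$ contains $t^{\nu j}\C[[t^\nu]]$ for some $j$. If
$v_1,\dots,v_\rho\in\cV$ are independent over $\hK$, the closure of $\cV$
contains
\begin{equation*}
\mathcal{O}_j=\bigoplus_{i=1}^\rho t^{\nu j}\C[[t^\nu]]\,v_i.
\end{equation*}
All norms on a finite dimensional space over the complete field $\hK$ are
equivalent. Thus the count \eqref{3.1}, made for $\mathcal{O}_j$ in place of
$\cV$, gives $\rho R/\nu+O(1)$, and so $\rho\leq\nu n/h$. Taking the $v_i$ to
be a basis of $\cS$, we obtain
\begin{equation*}
\mathcal{O}_j\subset\overline{\cV}\subset\mathcal{O}_{-j}
\end{equation*}
for $j$ large. This proves $\dim\cS=\nu n/h$. It also proves iii) and iv),
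since $\overline{\cV}$ is stable under $L$. Finally $\cS$ is stable under
$K_0A=K_0[\delta]$, and $\delta$ is a nonzero $\hK$-multiple of $D$ because it
preserves $\hK$.
\end{proof}

\begin{proposition}\label{local}
Suppose that $\partial=d/dt$. If $\nu=1$, then $L$ is tame on $\C((t))$. If
$\nu=2$ and $N$ is even, there is $\gamma\in\C$ such that $L$ is tame on
\begin{equation}\label{3.2}
t^\gamma\hK+t^{1-\gamma}\hK\quad\text{if }\gamma\notin\tfrac12+\Z,\qquad
t^\gamma(\hK+\hK\log t)\quad\text{if }\gamma\in\tfrac12+\Z.
\end{equation}
\end{proposition}

\begin{proof}
The operator $e^{-q}Le^q$ contains the term $t^{-N}D^N$. Hence $h_q\geq N$,
with equality if and only if $n_q=N$. If there were several exponential parts,
Lemma~\ref{count} would give $2\leq\sum_q\nu n_q/h_q<\nu$, which is absurd. So
there is only one, and $n_q=h_q=N$. The coefficient $Nq'$ of $\partial^{N-1}$
in $e^{-q}Le^q$ then has at most a simple pole, so $q=0$.

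The space $\cS_0$ has dimension $\nu$, and $D$ preserves its lattice of
elements of nonnegative order. It is thus a regular singular connection, and it
has a basis in which the matrix of $D$ is a constant Jordan matrix. For
$\nu=1$ the basis is $t^{\alpha_1}$. For $\nu=2$ it is either
$t^{\alpha_1},t^{\alpha_2}$ with $\alpha_1-\alpha_2\notin2\Z$, or
$t^{\alpha_1},t^{\alpha_1}\log t$; in the last case we put $\alpha_2=\alpha_1$.

By Lemma~\ref{count} iv), the $N$ roots of $p_0$ coincide modulo $N$, with
multiplicities, with the $N$ numbers $\alpha_i+\nu j$, where $1\leq i\leq\nu$
and $0\leq j<N/\nu$. Since $L$ has no term in $\partial^{N-1}$, the sum of the
roots is $N(N-1)/2$. Therefore
\begin{equation*}
\frac N\nu\sum_i\alpha_i+\frac{N(N-\nu)}2\equiv\frac{N(N-1)}2\pmod N.
\end{equation*}
This says that $\alpha_1\in\Z$ if $\nu=1$, and $\alpha_1+\alpha_2\in1+2\Z$ if
$\nu=2$. In the second case we take $\gamma=\alpha_1$.
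\end{proof}

\begin{proposition}\label{poles}
If $m\geq2$ or $d=1$, there is a nonzero $\tau\in E$ such that
\begin{equation}\label{3.3}
\tau L^n\tau\in E[\partial]\qquad\text{for all }n\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi\in E$ be one of the finitely many irreducible factors of the
denominators of the $u_k$. It is not of the form $ce^{\mu x}$, so it has a zero
in $\C$ by Hadamard's factorization theorem. Hence $\pi$ does not divide
$\pi'$.

We claim that $K/K_0$ is unramified at $\pi$. Otherwise some $\sigma^j\neq1$
acts trivially on $E/(\pi)$. By \eqref{2.2}, all $e^{(\omega^j-1)\mu x}$, as
well as $x$ if $x\in E$, are then constant modulo $\pi$. The subgroup
$(\omega^j-1)\Gamma$ has finite index in $\Gamma$, so $m=1$ and $d>1$, contrary
to the hypothesis. Thus some $a\in K_0$ has order one along $\pi$.

For $g\in G$, the substitution $e^{\mu x}\mapsto e^{\mu x}(g)e^{\mu t}$,
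$x\mapsto x(g)+t$ embeds $K$ in $\C((t))$, with $\partial=d/dt$. Choose $g$ on
the hypersurface $\pi=0$, outside countably many proper closed subsets. We can
arrange that the order in $t$ equals the order along $\pi$ for $\pi$, for $a$,
and for all coefficients of the operators $L^n\pi^j$, $n,j\geq0$. Then $\nu=1$.
By Proposition~\ref{local} there is $j$ such that $\pi^jL^n\pi^j$ maps
$\C[[t]]$ to itself for all $n$. Applying this operator to $1,t,t^2,\dots$
shows that its coefficients lie in $\C[[t]]$, so they have no pole along
$\pi$. We take for $\tau$ the product of these powers $\pi^j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 4
\section{The rational Grassmannian}
The operators $L$ of the form \eqref{1.1} attached to points of $Gr^{rat}$ are
those satisfying $LP=Pf(\partial)$ for some monic $P$ and some polynomial $f$.
The stationary wave function is then $Pe^{xz}$, up to a rational factor in
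$z$, see \cite[Section 2]{HHI}. In this section we show that $L$ is of this
kind whenever $m\geq2$.

We use two kinds of degrees, defined on $E$ and extended multiplicatively to
$K$. For an injective homomorphism $\ell:\Gamma\to\R$, let
$\deg_\ell\sum p_\mu e^{\mu x}$ be the largest $\ell(\mu)$ with $p_\mu\neq0$,
and let $a^\sharp$ be the corresponding term $p_\mu e^{\mu x}$. Next, let
$\deg_xa$ be the degree of $a$ as a polynomial in $x$ over
$\C[e^{\mu x}:\mu\in\Gamma]$, and let $a^\sharp$ be its leading coefficient.

Suppose that \eqref{3.3} holds and that $\deg_\ell u_k\leq0$ for all $\ell$ and
$k$. Then the coefficients of $\tau L^n\tau$ have $\deg_\ell$ at most
$2\deg_\ell\tau$. Let $\ell$ and $-\ell$ run through a basis of
$\mathrm{Hom}(\Gamma,\R)$ made of injective maps. We see that
\begin{equation}\label{4.1}
\text{only finitely many exponents }\mu\text{ occur in the operators }
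\tau L^n\tau,\ n\geq0.
\end{equation}

\begin{proposition}\label{criterion}
Suppose that \eqref{3.3} holds, and that $\deg_\ell u_k\leq0$ and
$\deg_xu_k\leq0$ for all $\ell$ and $k$. Then $LP=Pf(\partial)$ for a
polynomial $f$ and a monic $P\in K[\partial]$.
\end{proposition}

\begin{proof}
By \eqref{4.1} and the bound on $\deg_x$, the coefficients of all the operators
$L^n\tau$ lie in one finite dimensional space. So
\begin{equation*}
B=\sum_{n\geq0}L^n\tau\,\C[\partial]
\end{equation*}
is a finitely generated free right $\C[\partial]$-module, stable under left
multiplication by $L$.

Fix $\ell$, and order the monomials $x^je^{\mu x}$, $j\in\Z$, lexicographically
by $(\ell(\mu),j)$. Each nonzero operator in $K[\partial]$ has a leading term
$x^je^{\mu x}p(\partial)$, and leading monomials multiply. The operators
$L^n\tau$ have only finitely many leading monomials. Hence the leading term of
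$L$ is $f(\partial)$ for some monic $f$ of degree $N$, with no term of degree
$N-1$. After multiplying $\tau$ by a unit, we may assume that its leading
monomial is $x^j$.

For $X\in B$, write $X=x^jp_X(\partial)+\text{lower terms}$. The map
$X\mapsto p_X$ is nonzero and $\C[\partial]$-linear, and $p_{LX}=fp_X$. It
therefore vanishes on the image of the endomorphism $X\mapsto LX-Xf(\partial)$
of $B$. This endomorphism does not have full rank, so it annihilates some
$P\neq0$. Comparing subleading coefficients in $LP=Pf(\partial)$ shows that the
leading coefficient of $P$ is constant.
\end{proof}

\begin{theorem}\label{soliton}
If $m\geq2$, then $LP=Pf(\partial)$ for a polynomial $f$ and a monic
$P\in K[\partial]$.
\end{theorem}

\begin{proof}
By Propositions \ref{poles} and \ref{criterion}, it suffices to bound the
degrees of the $u_k$.

\emph{Step 1: $\deg_\ell u_k\leq0$.} Suppose that
$s=\max_k\deg_\ell u_k/k>0$, and let $\cL$ be the symbol of $L$. One of its
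coefficients has the form $r(x)e^{\mu x}$ with $r$ rational and $\mu\neq0$, so
$\cL_x\neq0$.

For $0\leq j<d$, the degrees $\deg_\ell\circ\,\sigma^j$ are pairwise
inequivalent. Indeed, an identity $\ell(\omega^j\mu)=c\,\ell(\mu)$ with $c>0$
forces $c^d=1$, hence $c=1$ and $\omega^j=1$. Given $a\in K^*$, weak
approximation provides $a_1\in K$ such that $a_1-a$ and all $\sigma^ja_1$,
$0<j<d$, have smaller degree than $a$. The trace of $a_1$ belongs to $K_0$ and
has the same leading term as $a$.

Consider a trajectory of $\cL$ through a point where $\cL\cL_\xi\neq0$. By the
preceding remark and Lemma~\ref{symbol}, each function $Y_\mu=e^{\mu x(t)}$,
$\mu\in\Gamma$, is a quotient of exponential polynomials in $t$. So is $x(t)$
if $x\in E$. Fix $\mu\neq0$ in $\Gamma$. Since $m\geq2$, we have either
\begin{equation*}
\dot Y_\mu/Y_\mu=\mu\,\dot x\quad\text{with }x(t)\text{ meromorphic in }\C,
\end{equation*}
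or $\dot Y_\mu/Y_\mu=(\mu/\mu_1)\dot Y_{\mu_1}/Y_{\mu_1}$ with
$\mu/\mu_1\notin\mathbb{Q}$. In both cases, comparing residues shows that
$Y_\mu$ has no zeros and no poles. As it has order at most one, it is the
exponential of an affine function of $t$. Hence $\dot x=\cL_\xi$ is constant
along the trajectory.

It follows that $\{\cL,\cL_\xi\}=0$, that is, $\cL_x/\cL_\xi$ does not depend
on $\xi$. But $\cL_\xi$ has degree $N-1$ in $\xi$, while $\cL_x$ has degree at
most $N-2$. So $\cL_x=0$, a contradiction.

\emph{Step 2: $\deg_xu_k\leq0$.} Suppose that $s=\max_k\deg_xu_k/k>0$, and let
$\cL\neq\xi^N$ be the new symbol of $L$. The symbol of $\tau L^n\tau$ is
$(\tau^\sharp)^2\cL^n$. By \eqref{4.1}, the powers of $\cL$ span a finitely
generated $\C[\xi]$-module. Thus $\cL$ is algebraic over $\C(\xi)$, and
differentiating its minimal equation gives $\cL_x=0$.

The residue field of $K$ for $\deg_x$ is transcendental over $\C$, because
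$\Gamma\neq0$, and it is finite over that of $K_0$. So there is $a\in A_0$ such
that $a^\sharp$ contains an exponential $e^{\mu x}$ with $\mu\neq0$. The
coefficient of $e^{\mu x}$ in the relation \eqref{2.1} for $a$ gives
\begin{equation*}
\sum_{i(N-1)+jN=l}d_{ij}\,\cL^j(\mu\cL_\xi)^i=0.
\end{equation*}
This is a nontrivial polynomial equation for $\cL_\xi^N/\cL^{N-1}$, which is
therefore constant. A root of $\cL$ of multiplicity $k$ must then satisfy
$N(k-1)=k(N-1)$, that is $k=N$. Since $\cL$ has no term in $\xi^{N-1}$, we get
$\cL=\xi^N$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 5
\section{P\"oschl-Teller and Morse operators}
Let $y=\cosh x$ or $y=e^x$, so that $y''=y$. Both operators \eqref{1.4} can be
written as
\begin{equation*}
H=\partial^2-U,\qquad U=\frac{a+by}{y'^2},
\end{equation*}
with $a\neq0$ if $y=e^x$. They belong to $\cD=\C(y)[d/dy]=\C(y)[y'\partial]$.
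The equation $H\phi=z^2\phi$ has a unique solution
\begin{equation}\label{5.1}
\phi(x,z)=e^{zx}\Big(1+\sum_{j\geq1}c_j(z)e^{-jx}\Big),\qquad c_j\in\C(z).
\end{equation}
The series converges for large $\operatorname{Re}x$ when $2z\notin\Z$. Put
$\cD_z=\C(y,z)[d/dy]$ and $\cM(z)=\cD_z/\cD_z(H-z^2)$.

For the Morse operator, let $t=e^x$, $a=c^2$ and $q_\pm=\mp c/t$. Then
\begin{equation}\label{5.2}
e^{-q_\pm}He^{q_\pm}=D^2\pm2ct^{-1}(D-\alpha_\pm),\qquad
\alpha_\pm=\frac12\pm\frac b{2c}.
\end{equation}
So, for every $\lambda$, the operator $H-\lambda$ has formal solutions
$e^{q_\pm}t^{\alpha_\pm}(1+O(t))$.

\begin{lemma}\label{shift}
The module $\cM(z)$ is simple, and the operator
$S(z)=y'\partial+zy+b/(2z+1)$ satisfies
\begin{equation}\label{5.3}
\big(H-(z+1)^2\big)S(z)\in\cD_z(H-z^2).
\end{equation}
\end{lemma}

\begin{proof}
If $\phi''=(U+z^2)\phi$, a direct computation using $y''=y$ gives
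\begin{equation*}
\big(H-(z+1)^2\big)S(z)\phi=(2yU+y'U'-b)\phi.
\end{equation*}
This vanishes because $(y'^2U)'=by'$.

If $\cM(z)$ were not simple, the equation $\chi'+\chi^2=U+z^2$ would have a
solution for which $\chi\,dx$ is a rational $1$-form in $y$ over $\C(z)$. Its
residue at $y=\infty$ is $\pm z$. All its other residues belong to $\C$.
Indeed, they are $0$ or $1$ at ordinary points of $H$, half an exponent of $H$
at $y=\pm1$ in the P\"oschl-Teller case, and $\alpha_\pm$ at $y=0$ in the Morse
case. This contradicts the residue theorem.
\end{proof}

We now return to the algebra $A$ and assume that $m=1$ and $\Gamma\neq0$.
Affine changes of $x$ are always accompanied by the rescaling of $L$ which
keeps it monic. After such a change, $\Gamma=\Z$ and $K=\C(e^x)$. By
\eqref{2.2}, either $d=1$, or $d=2$ and we may assume that $K_0=\C(\cosh x)$.

\begin{lemma}\label{ends}
Suppose that some $u_k$ has a pole at $e^x=0$ or $e^x=\infty$. Then $d=1$.
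After a linear change of $x$, the $u_k$ are rational in $t=e^x$ and regular at
$t=\infty$, and there is a Morse operator $H$ such that, in the notation of
\eqref{5.2}, $L$ is tame on both spaces $e^{q_\pm}t^{\alpha_\pm}\C((t))$.
\end{lemma}

\begin{proof}
We may assume that the pole is at $t=e^x=0$. Then $\partial=D$ and $\nu=1$.
Write $r=\max_k(-\ord u_k)/k=r_1/r_2>0$ in lowest terms, and give $t^{-1}$ and
$D$ the weights $1$ and $r$. The symbol of $L$ is $t^{-rN}\chi(t^r\xi)$, where
$\chi(\eta)\neq\eta^N$ is monic and has no term in $\eta^{N-1}$. Hence $\chi$
has at least two distinct nonzero roots.

Let $c$ be a nonzero root, of multiplicity $k_c<N$. By the Newton polygon
construction, $L$ has an exponential part $q$ with $Dq=ct^{-r}+\dots$. For any
such $q$ the symbol of $e^{-q}Le^q$ is $t^{-rN}\chi(t^r\xi+c)$. Thus the
coefficient of $D^{k_c}$ has a pole of order exactly $r(N-k_c)$, and the
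coefficients of higher powers of $D$ have smaller poles. It follows that
\begin{equation*}
h_q\geq r(N-k_c)>0,\qquad n_q\leq k_c.
\end{equation*}
By Lemma~\ref{count} i), $\theta\in\C[t]$. So $\theta$ is not invariant under
$t\mapsto1/t$, and $d=1$. Moreover $\theta$ has a pole at $t=\infty$, so the
same argument at that point shows that the $u_k$ are regular there.

For $0\neq v\in\cS_q$, the vectors $D^jv$, $0\leq j<r_2$, have orders
$\ord v-jr$, which are distinct modulo $\Z$. They are therefore independent
over $\C((t))$, and Lemma~\ref{count} ii) gives
\begin{equation*}
r_2\leq\frac{n_q}{h_q}\leq\frac{k_c}{r(N-k_c)},\qquad\text{hence}\qquad
r_1(N-k_c)\leq k_c.
\end{equation*}
This holds for two distinct roots, whose multiplicities add up to at most $N$.
So all these inequalities are equalities, with $r_1=1$ and $k_c=n_q=n$, where
$N=2n$. In particular $\chi=(\eta^2-c^2)^n$, and there are exactly two
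exponential parts.

Replace $x$ by $rx$, so that now $K=\C(t^{r_2})$, $r=1$ and $h_q=n$. Each
exponential part is determined by its leading term, so it is fixed by the
Galois group of the Puiseux series over $\C((t))$. The exponential parts are
thus $q_\pm=\mp c/t$. For $q=q_\pm$, choose a solution
$v\in e^qt^{\beta_\pm}\C((t))$ free of logarithms. The vectors $D^jv$,
$j<r_2$, span $e^qt^{\beta_\pm}\C((t))$ over $\C((t^{r_2}))$, so this space is
$\cS_q$. By Lemma~\ref{count} iv), the roots of $p_q$ are congruent modulo $n$
to $\beta_\pm+j$, $0\leq j<n$.

It remains to identify $\beta_\pm$. The operator $L-(D^2-c^2t^{-2})^n$ has
order at most $2n-2$ and weight at most $2n-1$. Let $t^{1-2n}\rho(t\xi)$ be its
part of weight $2n-1$. After conjugation by $e^{q_\pm}$ this operator has poles
of order at most $n$, so $\eta^{n-1}$ divides $\rho(\eta\pm c)$. Hence
$\rho=-nb(\eta^2-c^2)^{n-1}$ for a constant $b$. With
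$H=D^2-c^2t^{-2}-bt^{-1}$, the operator $L-H^n$ has weight at most $2n-2$.
Consequently the polynomials $p_{q_\pm}$ of $L$ and of $H^n$ have the same two
leading coefficients. By \eqref{5.2}, the roots of the latter are
$\alpha_\pm+j$, $0\leq j<n$. Comparing the sums of the roots gives
$n\beta_\pm\equiv n\alpha_\pm\pmod n$, that is, $\beta_\pm-\alpha_\pm\in\Z$.
\end{proof}

\begin{theorem}\label{trig}
If $m=1$ and $\Gamma\neq0$, then after an affine change of $x$ the relation
\eqref{1.3} holds with $P$ monic, and either $H=\partial$ and
$P\in\C(e^x)[\partial]$, or $H$ is one of the operators \eqref{1.4} and
$P\in\cD$.
\end{theorem}

\begin{proof}
If $d=1$ and the $u_k$ are regular at $e^x=0$ and $e^x=\infty$, we apply
Propositions \ref{poles} and \ref{criterion}. Two cases remain. If some $u_k$
has a pole at one of these points, let $y=e^x$ and let $H$ be given by
Lemma~\ref{ends}. If $d=2$, let $y=\cosh x$. Then $\nu=2$ at $x=0$ and
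$x=i\pi$, and Proposition~\ref{local} gives numbers $\gamma_+$ and $\gamma_-$
at these points. We define $H$ by $a\pm b=\gamma_\pm(\gamma_\pm-1)$. This
operator is even in $t=x$ and in $t=x-i\pi$, with exponents $\gamma_\pm$ and
$1-\gamma_\pm$. So the formal solutions of $H-\lambda$ lie in the spaces
\eqref{3.2}. In both cases $\nu=1$ at all points $x$ where $y'\neq0$.

Thus $L\in\cD$, the $u_k$ are regular at $y=\infty$, and the following holds
at every finite value of $y$. For each $\lambda\in\C$, the operator
$H-\lambda$ has two independent formal solutions $\phi_1,\phi_2$ which lie in
spaces where $L$ is tame, and whose orders are bounded below independently of
$\lambda$.

\emph{Step 1: a finitely generated module.} Let $\tau\in\C[y]$ vanish to high
order at the singular points of $L$ and $H$, and nowhere else. We can write,
uniquely,
\begin{equation*}
L^n\tau=\sum_j\big(\alpha_{nj}(y)+\beta_{nj}(y)\,y'\partial\big)H^j,
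\end{equation*}
with coefficients that are regular away from the zeros of $\tau$. At a zero of
$\tau$, the expressions
\begin{equation*}
L^n\tau\phi_i=\Big(\sum_j\alpha_{nj}\lambda^j\Big)\phi_i
+\Big(\sum_j\beta_{nj}\lambda^j\Big)y'\phi_i',\qquad i=1,2,
\end{equation*}
have orders bounded below independently of $n$ and $\lambda$, by tameness. The
Wronskian of $\phi_1,\phi_2$ is a nonzero constant. By Cramer's rule, the
$\alpha_{nj}$ and $\beta_{nj}$ have poles of bounded order. At $y=\infty$ the
coefficients of $L$ and $H$ are power series in $e^{-x}$, so $\alpha_{nj}$ and
$\beta_{nj}y'$ are $O(e^{\kappa x})$, where $\kappa=\deg\tau$. Hence all
$\alpha_{nj},\beta_{nj}$ lie in one finite dimensional space, and
\begin{equation*}
B=\sum_{n\geq0}L^n\tau\,\C[H]
\end{equation*}
is a finitely generated right $\C[H]$-module, stable under left multiplication
by $L$.

\emph{Step 2: an eigenvector.} Let $f_0(\partial)$ be the limit of $L$ at
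$y=\infty$. For $X\in B$ write
$X=e^{\kappa x}\big(p_X(\partial)+O(e^{-x})\big)$. Then
\begin{equation*}
p_{XH}(z)=z^2p_X(z),\qquad p_{LX}(z)=f_0(z+\kappa)p_X(z).
\end{equation*}
So $X\mapsto p_X$ defines a nonzero linear form on the finite dimensional space
$B\otimes_{\C[H]}\C(z)\subset\cM(z)$, where $H$ acts on $\C(z)$ as $z^2$. This
form vanishes on the image of $L-f_0(z+\kappa)$. Hence $L-f_0(z+\kappa)$
annihilates a nonzero element of this space.

By Lemma~\ref{shift}, right multiplication by $S(-z-1)\cdots S(-z-\kappa)$ is
an isomorphism from $\cM(z)$ onto $\cM(z+\kappa)$. We apply it, rename
$z+\kappa$ as $z$, and clear the denominators in $z$, which do not involve
$y$. We obtain
\begin{equation}\label{5.4}
0\neq P(z)=\alpha+\beta y'\partial,\quad\alpha,\beta\in\C(y)[z],\qquad
\big(L-f_0(z)\big)P(z)=0\ \text{ in }\cM(z).
\end{equation}

\emph{Step 3: $f_0$ is even.} Since $\cM(z)$ is simple, $P(z)\phi(x,-z)\neq0$.
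This is a series $e^{(j-z)x}\big(c(z)+O(e^{-x})\big)$ with $j\in\Z$ and
$c\neq0$, and it is annihilated by $L-f_0(z)$. Thus $f_0(j-z)=f_0(z)$. As $f_0$
is monic and has no term in $z^{N-1}$, we get $j=0$ and $f_0(z)=f(z^2)$ for a
polynomial $f$.

The even and odd parts of $P(z)$ now satisfy \eqref{5.4} separately. So we may
assume that $P(z)=\sum P_jz^{2j}$ with $P_j\in\cD$ of order at most one. Then
$P=\sum P_jH^j$ is a nonzero element of $\cD$ with $LP=Pf(H)$. Its leading
coefficient is constant, as in Proposition~\ref{criterion}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Section 6
\section{Bispectrality and Darboux transformations}
\begin{theorem}\label{main}
For an operator $L$ of the form \eqref{1.1}, the following are equivalent.

i) $(L,\theta)$ is bispectral for some function $\theta$ which is not a
polynomial.

ii) After an affine change of $x$, we have $LP=Pf(H)$ for a polynomial $f$ and
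a monic differential operator $P$, where either $H=\partial$, or $H$ is one of
the operators \eqref{1.4} and $P\in\C(y)[d/dy]$.

iii) $L$ has a nonzero family of eigenfunctions $\psi(x,z)$, with eigenvalue a
nonconstant polynomial in $z$, which satisfies an equation \eqref{1.2} with
rational coefficients $a_{jk}$ and a non-polynomial $\theta$.

\noindent If the function $\theta$ in i) is not a Laurent polynomial in a
single exponential $e^{cx}$, then ii) holds with $H=\partial$.
\end{theorem}

\begin{proof}
We have already seen that iii) implies i). Assume i). By
Proposition~\ref{finite}, the algebra $A$ generated by $L$ and $\theta$
consists of $L$-finite operators, and $\Gamma\neq0$ because $\theta\in E$. So
ii) follows from Theorem~\ref{soliton} if $m\geq2$, and from Theorem~\ref{trig}
if $m=1$. Under the additional hypothesis on $\theta$ we have $m\geq2$.

The implication from ii) to iii) follows the method of \cite{BHY1}; for
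$H=\partial$ it is the theorem of \cite{K}. If $H=\partial$, let $\phi=e^{xz}$,
let $\cJ_0$ be the ring of all exponential polynomials, and put
$\cJ=\cJ_0[\partial]$. Otherwise let $\phi$ be given by \eqref{5.1}, let
$\cJ_0=\C[y]$, and let $\cJ$ be generated by $y$ and $H$. It contains
$y'\partial$, since $[H,y]=2y'\partial+y$. By \eqref{5.3}, $S(\pm z)\phi(x,z)$
is a rational multiple of $\phi(x,z\pm1)$. Subtracting these two relations
gives a three-term recurrence for $y\phi$.

In all cases, each $X\in\cJ$ therefore satisfies $X\phi=\widehat X\phi$ for a
unique operator $\widehat X$ in $z$ of the type appearing in \eqref{1.2}. These
operators in $z$ form a domain, and $X\mapsto\widehat X$ is an injective
anti-homomorphism.

The kernel of $P$ is finite dimensional and stable under $f(H)$. So
$QP=g(H)$ for a nonzero polynomial $g$ and a differential operator $Q$. If
$H=\partial$, this kernel consists of exponential polynomials. In all cases we
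can thus choose nonzero $p,q\in\cJ_0$ such that $P_1=pP$ and $Q_1=Qq$ belong to
$\cJ$, and such that $\theta=pq$ is not a polynomial in $x$. Let $\Phi(z)$ be
the eigenvalue of $g(H)$ on $\phi$.

For large $n$ there is $X\in\cJ$ with $P_1\theta^n=\theta X$. From
$Q_1\theta^{-1}P_1=g(H)$ we get $g(H)\theta^n=Q_1X$. Hence
\begin{equation*}
\widehat X\,\widehat Q_1\Phi^{-1}\widehat P_1=\widehat\theta^{\,n}\widehat P_1
=\widehat X\,\widehat\theta,\qquad\text{and so}\qquad
\widehat Q_1\Phi^{-1}\widehat P_1=\widehat\theta.
\end{equation*}
The function $\psi=P\phi=p^{-1}\widehat P_1\phi$ is an eigenfunction of $L$,
and
\begin{equation*}
\widehat P_1\widehat Q_1\Phi^{-1}\psi=p^{-1}\widehat P_1\widehat\theta\,\phi
=\theta\psi.
\end{equation*}
This is an equation of the form \eqref{1.2}.
\end{proof}

With the notation of the proof, the operators $PH^kQ$, $k\geq0$, commute with
$L$. Hence the rank of $L$, that is the greatest common divisor of the orders
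in its centralizer, is at most two. If $N$ is odd, only $H=\partial$ can occur.
In rank one the restriction on $\theta$ can be dropped.

\begin{corollary}\label{rankone}
Suppose that $L$ commutes with an operator of order prime to $N$. Then
$(L,\theta)$ is bispectral for some nonconstant $\theta$ if and only if $L$ is
attached to a point of $Gr^{rat}$.
\end{corollary}

\begin{proof}
Only the necessity remains to be proved. Let $L_1$ be a monic operator of order
$N_1$ prime to $N$ which commutes with $L$. Let $A$ be generated by $L$, $L_1$
and $\theta$. Then $d=1$ by Proposition~\ref{field}, so \eqref{3.3} holds.

Suppose that some $u_k$ has positive degree for $\deg_\ell$ or $\deg_x$. Take
the least $s>0$ for which $L$ and $L_1$ have weights $Ns$ and $N_1s$. By
\cite{BC}, $L_1^N-L^{N_1}$ is a linear combination of the $L^iL_1^j$ with
$iN+jN_1<NN_1$. So the symbols satisfy $\cL_1^N=\cL^{N_1}$, and both are powers
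of one polynomial $\xi+c(x)$. As $\cL$ has no term in $\xi^{N-1}$, we have
$c=0$, contrary to the choice of $s$. Proposition~\ref{criterion} now applies.
\end{proof}

Thus no Baker-Akhiezer function of rank one on a curve of positive geometric
genus satisfies a finite functional equation of this kind in its spectral
parameter. Inside $Gr^{rat}$, the trigonometric Grassmannian is detected by the
shape of the equation.

\begin{corollary}
The wave function $\psi_V$ of $V\in Gr^{rat}$ satisfies a difference equation
$\sum_{j\in\Z}c_j(z)\psi_V(x,z+j)=\theta(x)\psi_V(x,z)$, with finitely many
terms and $\theta$ nonconstant, if and only if it differs from the wave
function of a point of $Gr^{trig}$ by a rational factor in $z$.
\end{corollary}

\begin{proof}
The sufficiency is \cite[Proposition 4.1]{HHI}. For the necessity, put
$w=e^{-xz}\psi_V=1+\sum_{k\geq1}w_k(x)z^{-k}$, so that
\begin{equation*}
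\theta(x)w(x,z)=\sum_jc_j(z)e^{jx}w(x,z+j).
\end{equation*}
The Wronskian of the functions $e^{jx}w(x,z+j)$ has a nonzero limit as
$z\to\infty$. By Cramer's rule the $c_j$ are rational and regular at infinity.
Write $\sum_jc_j(z)e^{jx}=\sum_{i\geq0}\theta_i(x)z^{-i}$. The coefficients of
$z^0$ and $z^{-1}$ in the equation give $\theta=\theta_0\in\C[e^{\pm x}]$ and
$\theta_1=0$. For $k\geq1$, the coefficient of $z^{-k-1}$ expresses
$k\theta'w_k$ as a combination of $1,w_1,\dots,w_{k-1}$ over $\C[e^{\pm x}]$.
Hence all $w_k$ belong to $\C(e^x)$, and $\psi_V$ is a trigonometric Darboux
transform of $e^{xz}$ in the sense of \cite[Definition 3.1]{HHI}. By
\cite[Definition 3.4]{HHI}, it belongs to $Gr^{trig}$ up to a rational factor
in $z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%% Bibliography
\end{document}
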